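\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{example}[lemma]{Example}
\newtheorem*{claim}{Claim}
\newtheorem*{stat}{\name}
\newcommand{\name}{}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}{Problem}

\newenvironment{all}[1]{\renewcommand{\name}{#1}\begin{stat}}{\end{stat}}
\numberwithin{equation}{section}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\setm}[2]{\{#1\mid#2\}}
\newcommand{\seq}[1]{\langle#1\rangle}
\newcommand{\es}{\varnothing}
\newcommand{\dn}{{\downarrow}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\VL}{\mathbf{L}}
\newcommand{\VS}{\mathbf{S}}
\newcommand{\FL}{\mathrm{F}_{\mathbf{L}}}
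\newcommand{\FV}{\mathrm{F}_{\mathbf{V}}}
\newcommand{\TJ}{$(\mathrm{T}_\vee)$}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Amenability relative to a variety]
{Solutions to two problems on tensor products with the lattices of a variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
F.~Wehrung proved that if $A\otimes L$ is a lattice for every lattice $L$
with zero, then all these tensor products are capped and $A$ is locally
finite. He asked what becomes of the two conclusions when $L$ ranges only
over a variety of lattices. We show that the first holds for every variety,
while the second fails for every proper variety:

\begin{all}{Theorem~\ref{T:Main}}
Let $\V$ be any variety of lattices, and let $A$ be a lattice with zero. If
$A\otimes L$ is a lattice for every $L\in\V$ with zero, then all these
tensor products are capped.
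\end{all}

\begin{all}{Theorem~\ref{T:Proper}}
There is an infinite, three-generated lattice $A$ such that $A\otimes L$ is
capped for every lattice $L$ with zero that satisfies a nontrivial identity.
\end{all}

We also prove that a single countable lattice $L$ suffices in Wehrung's
theorem exactly when it contains a free lattice on three generators.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

Two lattices $A$ and $B$ with zero have a tensor product $A\otimes B$ in
the category of $\seq{\vee,0}$-semilattices, see \cite{Fras,GrWe4}. This
semilattice need not be a lattice. It is one if it is \emph{capped}, that
is, if each of its elements is a finite union of pure tensors (see
Section~\ref{S:Basic}). Cappedness is also the hypothesis under which
G.~Gr\"atzer and F.~Wehrung \cite{GrWe4} established the isomorphism
$\operatorname{Con_c}(A\otimes B)\cong
\operatorname{Con_c}A\otimes\operatorname{Con_c}B$ for semilattices of
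compact congruences.

Let $\V$ be a variety of lattices. A lattice $A$ with zero is
\emph{$\V$-amenable} if $A\otimes L$ is capped for all $L\in\V$ with zero.
We call $A$ \emph{weakly $\V$-amenable} if $A\otimes L$ is a lattice for all
such $L$. The prefix is dropped when $\V$ is the variety $\VL$ of all
lattices; the other varieties are called \emph{proper}. The case $\V=\VL$
is settled by the main result of Gr\"atzer and Wehrung \cite{GrWe3},
together with Theorem~2 of Wehrung \cite{Wehr} and the remark that follows
its first statement there. (We recall the condition \TJ\ in
Section~\ref{S:Cycles}.)

\begin{theorem}[\cite{GrWe3,Wehr}]\label{T:Known}
Each of the following properties of a lattice $A$ with zero is equivalent
to amenability:
\begin{enumerate}
\item[(i)] $A$ is weakly amenable.
\item[(ii)] $A\otimes\FL(3)$ is a lattice.
\item[(iii)] Every finitely generated sublattice of $A$ is finite and
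satisfies \TJ.
\end{enumerate}
\end{theorem}

The paper \cite{Wehr} ends with two problems about other varieties.
Problem~1 asks whether weak $\V$-amenability always implies
$\V$-amenability, and it singles out the variety of modular lattices as an
open case. The implication holds for locally finite $A$, by
\cite[Theorem~3]{GrWe3}. In general it cannot be proved one tensor product
at a time: B.~Chornomaz \cite{Chor} has since constructed a tensor product
of bounded lattices that is a lattice and is not capped. The proof for
$\V=\VL$ in \cite{Wehr} does not carry over either, since it rests on
Whitman's condition. Nevertheless, the answer is always positive.

\begin{all}{Theorem~\ref{T:Main}}
For every variety $\V$ of lattices, every weakly $\V$-amenable lattice is
$\V$-amenable.
\end{all}

In fact, it is enough that $A\otimes L^\omega$ be a lattice for one lattice
$L$ with zero that generates $\V$. In particular, \emph{if
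$A\otimes L^\omega$ is a lattice, then $A\otimes L$ is capped}. By
Chornomaz's example, no finite exponent can replace $\omega$.

Problem~2 of \cite{Wehr} asks whether a given variety $\V$ admits a
$\V$-amenable lattice that is not locally finite. Theorem~\ref{T:Known}
excludes $\V=\VL$, while \cite[Theorem~4]{Wehr} provides an example for the
varieties of $h$-modular lattices, $h>0$. We answer the question for all
proper varieties, with one lattice.

\begin{all}{Theorem~\ref{T:Proper}}
There is an infinite, three-generated lattice that is $\V$-amenable for
every proper variety $\V$.
\end{all}

So no proper variety detects local finiteness. The other half of
Theorem~\ref{T:Known}(iii) behaves differently: in Theorem~\ref{T:Cycles} we
show that \TJ\ is detected by a proper variety, defined by one identity in
four variables.

Finally, we determine which countable lattices can replace $\FL(3)$ in
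Theorem~\ref{T:Known}(ii). Call a lattice $L$ with zero a \emph{test
lattice} if every lattice $A$ with zero for which $A\otimes L$ is a lattice
is amenable.

\begin{all}{Theorem~\ref{T:Test}}
A countable lattice with zero is a test lattice if and only if it has a
sublattice isomorphic to $\FL(3)$.
\end{all}

Example~\ref{Ex:Large} shows that countability cannot be omitted.

\section{Basic concepts}\label{S:Basic}

Our notation is that of \cite{GrWe3,GrWe4,Wehr}. Let $A$ and $B$ be
lattices with zero, and put $\bot=(A\times\set0)\cup(\set0\times B)$. A
\emph{bi-ideal} is a hereditary subset $I$ of $A\times B$ containing $\bot$
such that $\seq{a,b},\seq{a',b}\in I$ implies $\seq{a\vee a',b}\in I$, and
$\seq{a,b},\seq{a,b'}\in I$ implies $\seq{a,b\vee b'}\in I$. The bi-ideals
form an algebraic lattice, and $A\otimes B$ is its semilattice of compact
elements. These are the finite joins of the \emph{pure tensors}
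\[
 a\otimes b=\bot\cup\setm{\seq{x,y}}{x\le a\text{ and }y\le b}.
\]
If $A\otimes B$ is a lattice, then it is closed under intersection. Indeed,
the meet of $H$ and $K$ in $A\otimes B$ contains every pure tensor
contained in $H\cap K$.

A bi-ideal is \emph{capped} if it is a finite union of pure tensors, and
$A\otimes B$ is \emph{capped} if all its elements are. Since
$(a\otimes b)\cap(a'\otimes b')=(a\wedge a')\otimes(b\wedge b')$, a capped
tensor product is a lattice.

We write $\FV(n)$ for the free lattice on $n$ generators in $\V$, and
$\bx_0,\dots,\bx_{n-1}$ for the free generators of $\FL(n)$. The duals of a
lattice $B$ and of a polynomial $P\in\FL(n)$ are denoted by $B^\dd$ and
$P^\dd$, and $\two=\set{0,1}$ is the two-element chain. For arbitrary
lattices $A$, $B$ and tuples $\vec a\in A^n$, $\vec b\in B^n$, where $n>0$,
we put
\[
 \Sigma(\vec a,\vec b)=\setm{\seq{P(\vec a),P^\dd(\vec b)}}{P\in\FL(n)}.
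\]
As a set, this is the sublattice of $A\times B^\dd$ generated by the pairs
$\seq{a_i,b_i}$. However, \emph{we always order it as a subset of
$A\times B$}. The next formula is due to G.\,A.~Fraser \cite{Fras}, see
\cite[Lemma~2.2(iii)]{GrWe3}.

\begin{lemma}\label{L:Fraser}
If $A$ and $B$ are lattices with zero, $\vec a\in A^n$, and
$\vec b\in B^n$, then
\[
 \bigvee_{i<n}a_i\otimes b_i=
 \bigcup\setm{u\otimes w}{\seq{u,w}\in\Sigma(\vec a,\vec b)}.
\]
\end{lemma}

We say that the pair $\seq{\vec a,\vec b}$ is \emph{capped} if
$\Sigma(\vec a,\vec b)$ has a finite cofinal subset. This property depends
only on the sublattices generated by $\vec a$ and by $\vec b$. It is
preserved when lattice homomorphisms are applied to $\vec a$ and $\vec b$,
because they induce an order-preserving surjection between the
corresponding sets~$\Sigma$. The following is a variant of
\cite[Lemma~2.3]{GrWe3}.

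\begin{lemma}\label{L:Pairs}
Let $A$ and $B$ be lattices with zero. The bi-ideal
$\bigvee_{i<n}a_i\otimes b_i$ is capped if and only if the pair
$\seq{\vec a,\vec b}$ is capped.
\end{lemma}

\begin{proof}
Put $\Sigma=\Sigma(\vec a,\vec b)$. Sufficiency follows from
Lemma~\ref{L:Fraser}. Conversely, if the bi-ideal is capped, the same lemma
gives a finite subset $\Sigma_0$ of $\Sigma$ such that every element of
$\Sigma\setminus\bot$ lies below an element of $\Sigma_0$. Every element of
$\Sigma\cap\bot$ lies below one of the two pairs
\begin{equation}\label{Eq:Extreme}
 \Bigl\langle\bigwedge_{i<n}a_i,\bigvee_{i<n}b_i\Bigr\rangle,\qquad
 \Bigl\langle\bigvee_{i<n}a_i,\bigwedge_{i<n}b_i\Bigr\rangle,
\end{equation}
and both belong to $\Sigma$.
\end{proof}

Thus $A\otimes B$ is capped exactly when all pairs of tuples from $A$ and
$B$ are capped. In particular, cappedness passes to sublattices with zero
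of either factor, whether or not they have the same zero. We use these
facts without further mention.

\begin{lemma}\label{L:Diagonal}
Suppose that $\vec a$ generates the lattice $A$, and let $\vec b$ be the
same tuple, viewed in $A^\dd$. If $\seq{\vec a,\vec b}$ is capped, then $A$
is finite.
\end{lemma}

\begin{proof}
The set $\Sigma(\vec a,\vec b)=\setm{\seq{u,u}}{u\in A}$ is an antichain of
$A\times A^\dd$.
\end{proof}

We also need two classical results of P.\,M.~Whitman, see
\cite[Chapter~I]{FJN}.

\begin{lemma}\label{L:Whitman}\hfill
\begin{enumerate}
\item[(i)] $\FL(3)$ has a sublattice isomorphic to $\FL(\omega)$.
\item[(ii)] Let $P_0$, $P_1$, $P_2$ be elements of a free lattice such that
$P_i\nleqslant P_j\vee P_k$ and $P_j\wedge P_k\nleqslant P_i$ whenever
$\set{i,j,k}=\set{0,1,2}$. Then they freely generate a copy of $\FL(3)$.
\end{enumerate}
\end{lemma}

A lattice \emph{omits} $\FL(3)$ if it has no sublattice isomorphic to
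$\FL(3)$. By (i), every member of a proper variety omits $\FL(3)$.

\section{Weakly $\V$-amenable lattices}\label{S:Weak}

We keep the plan of the proof of \cite[Theorem~2]{Wehr}: the compactness of
an intersection of two bi-ideals yields polynomials in a fixed number of
variables, and these are then replaced by polynomials from a finite list.
We intersect with a pure tensor, as in the proof of
\cite[Theorem~3]{GrWe3}. The new ingredient is Lemma~\ref{L:FreeFlat},
which makes the replacement possible in every variety.

For $R\in\FL(k)$, let $R^\flat$ be the join of all those meets
$\bigwedge_{j\in S}\bx_j$, with $\es\ne S\subseteq\set{0,\dots,k-1}$, that
lie below $R$. Then $R^\flat\le R$, and for fixed $k$ there are only
finitely many polynomials of the form $R^\flat$. Let $\chi_S\in\two^k$ be
the characteristic function of $S$. If $R(\chi_S)=1$, then $S\ne\es$, and
$\bigwedge_{j\in S}\bx_j\le R$ by induction on the length of $R$. Hence
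\begin{equation}\label{Eq:Flat}
 R(\chi_S)=1\quad\text{implies}\quad
 S\ne\es\text{ and }\bigwedge_{j\in S}\bx_j\le R^\flat.
\end{equation}

\begin{definition}
An element $t$ of a lattice $B$ \emph{flattens} a sublattice $M$ of $B$ if
\[
 w\wedge t\le R(w_0\wedge t,\dots,w_{k-1}\wedge t)
 \quad\text{implies}\quad w\le R^\flat(w_0,\dots,w_{k-1}),
\]
for all $k>0$, all $R\in\FL(k)$, and all $w,w_0,\dots,w_{k-1}\in M$.
\end{definition}

\begin{lemma}\label{L:FreeFlat}
Let $\V$ be a variety of lattices, and let $b_0,\dots,b_{n-1},t$ be the
free generators of $\FV(n+1)$. Then $t$ flattens the sublattice $M$
generated by $b_0,\dots,b_{n-1}$.
\end{lemma}

\begin{proof}
Suppose that $w\wedge t\le R(w_j\wedge t\mid j<k)$, with $w$ and all $w_j$
in $M$. For each $z\in M$, some endomorphism of $\FV(n+1)$ fixes $M$
pointwise and sends $t$ to $z$. Therefore
\begin{equation}\label{Eq:Local}
 z\le R(w_j\wedge z\mid j<k),\qquad\text{for all }z\in M\text{ with }z\le w.
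\end{equation}
Put $w'=R^\flat(w_j\mid j<k)$, and assume that $w\nleqslant w'$. Then the
set
\[
 Z=\setm{z\in M}{z\le w\text{ and }z\nleqslant w'}
\]
is nonempty. Choose $z\in Z$ so that $S=\setm{j<k}{z\le w_j}$ has as many
elements as possible, and put $z'=z\wedge w'$. Note that $z'<z$.

For $j\in S$ we have $w_j\wedge z=z$. For $j\notin S$, the choice of $z$
forces $w_j\wedge z\notin Z$, so $w_j\wedge z\le z'$. Put $e_j=z$ for
$j\in S$ and $e_j=z'$ otherwise. Since $R$ is order-preserving,
\eqref{Eq:Local} gives $z\le R(e_j\mid j<k)$. The right-hand side is
computed in the two-element chain $\set{z',z}$, so $R(\chi_S)=1$. Now
\eqref{Eq:Flat} yields $z\le\bigwedge_{j\in S}w_j\le w'$, which contradicts
$z\in Z$.
\end{proof}

\begin{lemma}\label{L:FlatCap}
Let $A$ and $B$ be lattices with zero such that $A\otimes B$ is a lattice,
and suppose that $t\in B$ flattens a sublattice $M$ of $B$. Then
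$\seq{\vec a,\vec b}$ is capped, for all $n>0$, $\vec a\in A^n$, and
$\vec b\in M^n$.
\end{lemma}

\begin{proof}
Put $\Sigma=\Sigma(\vec a,\vec b)$ and $e=\bigvee_{i<n}a_i$. By
Lemma~\ref{L:Fraser},
\[
 K:=\Bigl(\bigvee_{i<n}a_i\otimes b_i\Bigr)\cap(e\otimes t)
 =\bigcup\setm{u\otimes(w\wedge t)}{\seq{u,w}\in\Sigma}.
\]
As $A\otimes B$ is a lattice, $K$ is compact. So there are finitely many
pairs $\seq{u_j,w_j}\in\Sigma$, $j<k$, with
\begin{equation}\label{Eq:Compact}
 K=\bigvee_{j<k}u_j\otimes(w_j\wedge t).
\end{equation}
We may assume that the two pairs \eqref{Eq:Extreme} are among them.

Let $\seq{u,w}\in\Sigma$. There is $R\in\FL(k)$ such that
\[
 u\le R^\dd(u_j\mid j<k)\quad\text{and}\quad
 w\wedge t\le R(w_j\wedge t\mid j<k).
\]
Indeed, if $\seq{u,w\wedge t}\notin\bot$, apply Lemma~\ref{L:Fraser} to
\eqref{Eq:Compact}. If $u=0$, take $R=\bigvee_{j<k}\bx_j$, and if
$w\wedge t=0$, take $R=\bigwedge_{j<k}\bx_j$.

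Put $Q=R^\flat$. Since $t$ flattens $M$, we have $w\le Q(w_j\mid j<k)$.
Since $Q\le R$, we have $R^\dd\le Q^\dd$. Consequently,
\[
 \seq{u,w}\le\seq{Q^\dd(u_j\mid j<k),\,Q(w_j\mid j<k)}.
\]
The right-hand side belongs to $\Sigma$, because $\Sigma$ is a sublattice
of $A\times B^\dd$. There are only finitely many possibilities for $Q$, so
$\Sigma$ has a finite cofinal subset.
\end{proof}

\begin{corollary}\label{C:OneMore}
Let $A$ and $B$ be lattices with zero such that $A\otimes B$ is a lattice.
If $\FV(n+1)$ embeds into $B$, then $\seq{\vec a,\vec c}$ is capped for
every $\vec a\in A^n$ and every $n$-tuple $\vec c$ in a member of $\V$.
\end{corollary}

\begin{proof}
Let $\vec b$ consist of the first $n$ free generators of $\FV(n+1)$. The
pair $\seq{\vec a,\vec b}$ is capped by Lemmas \ref{L:FreeFlat}
and~\ref{L:FlatCap}, and some homomorphism sends $\vec b$ to $\vec c$.
\end{proof}

We can now solve Problem~1 of \cite{Wehr}.

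\begin{theorem}\label{T:Main}
Let $\V$ be a variety of lattices, and let $L$ be any lattice with zero
that generates $\V$. For a lattice $A$ with zero, the following are
equivalent:
\begin{enumerate}
\item[(i)] $A$ is $\V$-amenable.
\item[(ii)] $A$ is weakly $\V$-amenable.
\item[(iii)] $A\otimes\FV(n)$ is a lattice for every positive integer $n$.
\item[(iv)] $A\otimes L^\omega$ is a lattice.
\end{enumerate}
\end{theorem}

Such a lattice $L$ always exists; take the product of all the $\FV(n)$.

\begin{proof}
Clearly (i) implies (ii), and (ii) implies both (iii) and (iv). By
Corollary~\ref{C:OneMore}, (iii) implies (i). Any two distinct elements of
the countable lattice $\FV(n+1)$ are separated by a homomorphism to $L$, so
$\FV(n+1)$ embeds into $L^\omega$. Hence (iv) also implies (i), by
Corollary~\ref{C:OneMore}.
\end{proof}

For finite $k$ we have $A\otimes L^k\cong(A\otimes L)^k$, see
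\cite[Section~2]{GrWe3}. So the example in \cite{Chor} shows that the
exponent in (iv) cannot be taken finite.

Theorem~\ref{T:Main} and Lemma~\ref{L:Diagonal} give a relative form of the
local finiteness conclusion of Theorem~\ref{T:Known}.

\begin{corollary}\label{C:LocFin}
If $A$ is weakly $\V$-amenable, then every finitely generated sublattice of
$A$ whose dual belongs to $\V$ is finite.
\end{corollary}

\section{An infinite, three-generated lattice that is $\V$-amenable for all
proper $\V$}\label{S:Proper}

The construction rests on the following lemma. It is an elementary relative
of S.\,T.~Tschantz's theorem \cite{Tsch} that infinite intervals of free
lattices contain copies of $\FL(\omega)$.

\begin{lemma}\label{L:Collapse}
Let $L$ be a lattice that omits $\FL(3)$, and let $\pi\colon\FL(3)\to L$ be
a homomorphism. Then $\FL(3)$ has an injective, nonsurjective endomorphism
$\varphi$ such that $\pi\circ\varphi$ is constant.
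\end{lemma}

\begin{proof}
Let $Y$ be a sublattice of $\FL(3)$ freely generated by elements $\by_i$,
$i<\omega$. It is a proper sublattice, because it is not finitely
generated. Since $L$ omits $\FL(3)$, the map $\pi$ is not injective on $Y$.
So there are $P<Q$ in $Y$ with $\pi(P)=\pi(Q)$. Choose $m$ such that $P$
and $Q$ belong to the sublattice generated by $\by_0,\dots,\by_{m-1}$, and
put
\[
 P_i=P\vee(Q\wedge\by_{m+i}),\qquad\text{for }i<3.
\]
Then $\pi(P_i)=\pi(P)$. Given $Z_0,Z_1,Z_2\in\set{P,Q}$, some endomorphism
of $Y$ fixes $\by_0,\dots,\by_{m-1}$ and sends each $\by_{m+i}$ to $Z_i$;
it then sends $P_i$ to $Z_i$. Hence any inequality $P_i\le P_j\vee P_k$ or
$P_j\wedge P_k\le P_i$ with $\set{i,j,k}=\set{0,1,2}$ would give $Q\le P$.
By Lemma~\ref{L:Whitman}(ii), the endomorphism $\varphi$ with
$\varphi(\bx_i)=P_i$ is injective. Its range is contained in $Y$.
\end{proof}

By a \emph{circuit} we mean an assignment, to each integer $g\ge3$, of an
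operation symbol $\diamond_g\in\set{\vee,\wedge}$ and of two nonnegative
integers $g',g''<g$, possibly equal. We refer to the elements of $\omega$
as \emph{nodes}. Given a circuit and a map $s$ from $\omega$ to a lattice
with zero, we define $\tilde s$ recursively by
\begin{equation}\label{Eq:Eval}
 \tilde s(g)=
 \begin{cases}
 s(g),&\text{if }g<3,\\
 s(g)\vee\bigl(\tilde s(g')\diamond_g\tilde s(g'')\bigr),&\text{if }g\ge3.
 \end{cases}
\end{equation}
The value $\tilde s(g)$ depends only on the part of the circuit up to $g$.
We say that $s$ has \emph{finite support} if $s(g)=0$ for all large $g$. We
also define $\tau\colon\omega\to\FL(3)$ by $\tau(g)=\bx_g$ for $g<3$, and
$\tau(g)=\tau(g')\diamond_g\tau(g'')$ for $g\ge3$.

Until Theorem~\ref{T:Countable}, we fix a countable lattice $L$ with zero
that has at least two elements and omits $\FL(3)$.

\begin{lemma}\label{L:Circuit}
There is a circuit with the following properties:
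\begin{enumerate}
\item[(i)] $g'$ and $g''$ tend to infinity with $g$.
\item[(ii)] $\tilde s$ is eventually constant, for every
$s\colon\omega\to L$ with finite support.
\item[(iii)] The range of $\tau$ is infinite.
\end{enumerate}
\end{lemma}

\begin{proof}
There are countably many maps $\omega\to L$ with finite support. List them
as $s_0,s_1,\dots$, with each map occurring infinitely often. We define
integers $3=N_0<N_1<\cdots$, and at stage $k$ we define the circuit on the
nodes $g$ with $N_k\le g<N_{k+1}$. Write $o_{k,i}=N_k-3+i$ for $i<3$; these
are the last three nodes available before stage $k$.

At stage $k$, the elements $\tilde s_k(o_{k,i})$ are already determined.
Let $\pi_k\colon\FL(3)\to L$ be the homomorphism with
$\pi_k(\bx_i)=\tilde s_k(o_{k,i})$, and let $\varphi_k$ be the endomorphism
that Lemma~\ref{L:Collapse} provides for $\pi_k$. Choose terms
$T_{k,0},T_{k,1},T_{k,2}$ representing
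$\varphi_k(\bx_0),\varphi_k(\bx_1),\varphi_k(\bx_2)$. Attach the node
$o_{k,i}$ to the variable $\bx_i$. To each compound subterm
$T'\diamond T''$ of the three terms, in order of increasing length, attach
the next unused node $g$; let $\diamond_g=\diamond$, and let $g'$, $g''$ be
the nodes attached to $T'$, $T''$. Finally, append three more nodes
$o_{k+1,0},o_{k+1,1},o_{k+1,2}$. For $g=o_{k+1,i}$, let $\diamond_g=\vee$,
and let $g'=g''$ be the node attached to $T_{k,i}$. This ends stage $k$.

By construction,
\begin{equation}\label{Eq:Layers}
 g\ge N_k\quad\text{implies}\quad g',g''\ge N_k-3,
\end{equation}
which proves (i).

Let $s\colon\omega\to L$ have finite support. Choose $k$ such that $s=s_k$
and $s(g)=0$ for all $g\ge N_k$. Then
\[
 \tilde s(o_{k+1,i})=
 T_{k,i}\bigl(\tilde s(o_{k,0}),\tilde s(o_{k,1}),\tilde s(o_{k,2})\bigr)
 =\pi_k(\varphi_k(\bx_i)).
\]
This element, say $v$, does not depend on $i$. By \eqref{Eq:Eval},
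\eqref{Eq:Layers}, and induction, $\tilde s(g)=v$ for all
$g\ge N_{k+1}-3$. This proves (ii).

Let $\psi_k$ be the endomorphism of $\FL(3)$ with
$\psi_k(\bx_i)=\tau(o_{k,i})$. Then $\psi_0$ is the identity and
$\psi_{k+1}=\psi_k\circ\varphi_k$. Each $\varphi_k$ is injective and not
surjective, so the ranges of the $\psi_k$ are strictly decreasing. The
triples $\seq{\tau(o_{k,i})\mid i<3}$ are therefore pairwise distinct,
which proves (iii).
\end{proof}

Fix such a circuit. A set $U\subseteq\omega$ is \emph{closed} if the
following hold for all $g\ge3$:
\begin{itemize}
\item if $\diamond_g=\wedge$ and both $g'$ and $g''$ are in $U$, then
$g\in U$;
\item if $\diamond_g=\vee$ and at least one of $g'$, $g''$ is in $U$, then
$g\in U$.
\end{itemize}
The closed sets form a closure system containing $\es$. Let $[g]$ be the
closure of $\set g$, and let $C$ be the set of all closures of finite sets,
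ordered by inclusion.

\begin{lemma}\label{L:Cofinite}
A closed set belongs to $C$ if and only if it is finite or cofinite. Hence
$C$ is a sublattice of the lattice of closed sets, with zero $\es$.
\end{lemma}

\begin{proof}
Let $F\subseteq\omega$ be finite, and pick $c\in L\setminus\set0$. Let $s$
take the value $c$ on $F$ and $0$ elsewhere. By \eqref{Eq:Eval}, the
closure of $F$ is $\setm{g}{\tilde s(g)=c}$. This set is finite or cofinite
by Lemma~\ref{L:Circuit}(ii).

Conversely, every finite closed set is in $C$. Suppose that a closed set
$U$ contains all $g\ge m$. By Lemma~\ref{L:Circuit}(i), there is
$N\ge\max(m,3)$ such that $g',g''\ge m$ for all $g\ge N$. By induction on
$g$, the closure of $\setm{h\in U}{h<N}$ contains every $g\ge m$. So it
equals $U$.

Thus $C$ is closed under finite intersections. It is closed under finite
joins by its definition.
\end{proof}

In the next proof, as in \cite{GrWe3} and \cite[Section~5]{Wehr}, we
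describe a bi-ideal by an $L$-valued map with finite range.

\begin{lemma}\label{L:CCapped}
The tensor product $C\otimes L$ is capped.
\end{lemma}

\begin{proof}
Let $H\in C\otimes L$. Every member of $C$ is a finite, possibly empty,
join of sets $[g]$, and $\otimes$ preserves finite joins in each argument.
Hence $H=\bigvee_{g<\omega}[g]\otimes s(g)$ for some $s\colon\omega\to L$
with finite support. For $w\in L$, put
\[
 U_w=\setm{g<\omega}{w\le\tilde s(g)}.
\]
This set is closed by \eqref{Eq:Eval}, and it is finite or cofinite by
Lemma~\ref{L:Circuit}(ii). So $U_w\in C$. Since $U_0=\omega$ and
$U_{v\vee w}=U_v\cap U_w$, the set
\[
 I=\setm{\seq{U,w}\in C\times L}{U\subseteq U_w}
\]
is a bi-ideal. It contains every $\seq{[g],s(g)}$, so $H\subseteq I$.

We show by induction that $\seq{[g],\tilde s(g)}\in H$ for all $g$. This is
clear for $g<3$. For $g\ge3$, as $\seq{[g],s(g)}\in H$, it is enough to
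prove that
\begin{equation}\label{Eq:Step}
 \seq{[g],\,\tilde s(g')\diamond_g\tilde s(g'')}\in H.
\end{equation}
If $\diamond_g=\wedge$, then $[g]\subseteq[g']\vee[g'']$, and the induction
hypothesis gives
$\seq{[g']\vee[g''],\tilde s(g')\wedge\tilde s(g'')}\in H$. If
$\diamond_g=\vee$, then $[g]\subseteq[g']\cap[g'']$, and the induction
hypothesis gives
$\seq{[g']\cap[g''],\tilde s(g')\vee\tilde s(g'')}\in H$. In both cases
\eqref{Eq:Step} follows.

If $\seq{U,w}\in I$, then $U$ is a finite join of sets $[g]$ with
$w\le\tilde s(g)$, so $\seq{U,w}\in H$. Hence $H=I$.

Let $W$ be the meet-closure of the range of $\tilde s$, a finite set. If
$\seq{U,w}\in I$ and $U\ne\es$, then $v=\bigwedge_{g\in U}\tilde s(g)$
belongs to $W$, and $\seq{U,w}\le\seq{U_v,v}\in I$. Therefore
$H=\bigcup_{v\in W}U_v\otimes v$.
\end{proof}

\begin{lemma}\label{L:CInfinite}
The sets $[0]$, $[1]$, $[2]$ generate an infinite sublattice of $C$.
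\end{lemma}

\begin{proof}
For $P\in\FL(3)$, put $\alpha(P)=P^\dd([0],[1],[2])$ and
$\beta(P)=\setm{g}{P\le\tau(g)}$. The set $\beta(P)$ is closed. Moreover,
$i\in\beta(\bx_i)$ for $i<3$, and
\[
 \beta(P\vee Q)=\beta(P)\cap\beta(Q),\qquad
 \beta(P\wedge Q)\supseteq\beta(P)\cup\beta(Q).
\]
So $\alpha(P)\subseteq\beta(P)$, by induction on the length of $P$.

Next, $g\in\alpha(\tau(g))$ for every $g$. This is clear for $g<3$. For
$g\ge3$, we may assume that $U'=\alpha(\tau(g'))$ contains $g'$ and
$U''=\alpha(\tau(g''))$ contains $g''$. If $\diamond_g=\wedge$, then
$g\in U'\vee U''=\alpha(\tau(g))$. If $\diamond_g=\vee$, then
$g\in U'\cap U''=\alpha(\tau(g))$.

Now suppose that $\alpha(\tau(g))=\alpha(\tau(h))$. Then
$g\in\beta(\tau(h))$, that is, $\tau(h)\le\tau(g)$. By symmetry,
$\tau(g)=\tau(h)$. So $\alpha$ is injective on the range of $\tau$, which
is infinite by Lemma~\ref{L:Circuit}(iii).
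\end{proof}

\begin{theorem}\label{T:Countable}
For every countable lattice $L$ with zero that omits $\FL(3)$, there is an
infinite, three-generated lattice $A$ such that $A\otimes L$ is capped.
\end{theorem}

\begin{proof}
If $L$ has one element, take $A=\FL(3)$. Otherwise, let $A$ be the
sublattice of $C$ in Lemma~\ref{L:CInfinite}. It has a zero, being finitely
generated, and $A\otimes L$ is capped by Lemma~\ref{L:CCapped}.
\end{proof}

The solution of Problem~2 of \cite{Wehr} follows.

\begin{theorem}\label{T:Proper}
There is an infinite, three-generated lattice that is $\V$-amenable for
every proper variety $\V$ of lattices.
\end{theorem}

\begin{proof}
There are countably many lattices $\mathrm{F}_{\mathbf W}(n)$, where $n$ is
a positive integer and $\mathbf W$ is a variety defined by one nontrivial
identity. Let $L$ be their ordinal sum, indexed by $\omega$. It is a
countable lattice with zero. It omits $\FL(3)$, because each summand does,
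and three pairwise incomparable elements must lie in the same summand. Let
$A$ be the lattice given by Theorem~\ref{T:Countable}.

A proper variety $\V$ is contained in one of the varieties $\mathbf W$. So
every finite tuple $\vec c$ in a member of $\V$ is the image of a tuple
$\vec b$ in $L$, under a homomorphism defined on the sublattice generated
by $\vec b$. For every tuple $\vec a$ in $A$ of the same length,
$\seq{\vec a,\vec b}$ is capped, and hence so is $\seq{\vec a,\vec c}$.
\end{proof}

\begin{corollary}
For a variety $\V$ of lattices, the following are equivalent:
\begin{enumerate}
\item[(i)] Every weakly $\V$-amenable lattice is amenable.
\item[(ii)] Every $\V$-amenable lattice is locally finite.
\item[(iii)] $\V=\VL$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{T:Known}, (iii) implies (i) and (i) implies (ii). By
Theorem~\ref{T:Proper}, (ii) implies (iii).
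\end{proof}

\section{A proper variety that detects \TJ}\label{S:Cycles}

For a join-irreducible element $q$ of a finite lattice $A$, let $q_*$ be
its lower cover. For join-irreducible $p$ and $q$, write $p\mathrel{D}q$ if
$p\ne q$ and some $d\in A$ satisfies $p\le q\vee d$ and
$p\nleqslant q_*\vee d$. The condition \TJ\ says that $D$ has no cycle.

Let $\VS$ be the variety defined by the identity
\begin{equation}\label{Eq:S}
 (x_0\vee x_1)\wedge(y_0\vee y_1)=
 \bigvee_{i<2}\bigl(x_i\wedge(y_0\vee y_1)\bigr)\vee
 \bigvee_{i<2}\bigl(y_i\wedge(x_0\vee x_1)\bigr).
\end{equation}
This variety is proper. Indeed, \eqref{Eq:S} fails in the lattice of convex
subsets of the plane when $x_0,x_1$ and $y_0,y_1$ are the two pairs of
opposite vertices of a square.

For $r\ge2$, take distinct points $\gamma_0,\dots,\gamma_{r-1}$ and
$\xi_n$, $n<\omega$; the indices of the $\gamma_i$ are read modulo $r$. Let
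$L_r$ be the lattice of all sets $U$ of these points such that
\[
 \xi_n,\gamma_{n+1}\in U\quad\text{implies}\quad\xi_{n+1}\in U,
 \qquad\text{for all }n<\omega.
\]
The meet in $L_r$ is intersection. The join $U\vee V$ is obtained from
$U\cup V$ by adding each $\xi_n$ for which there is $k<n$ with
$\xi_k,\gamma_{k+1},\dots,\gamma_n\in U\cup V$.

\begin{lemma}\label{L:InS}
The lattice $L_r$ belongs to $\VS$.
\end{lemma}

\begin{proof}
Let $x_0,x_1,y_0,y_1\in L_r$, and let $E$ and $E'$ be the left-hand and
right-hand sides of \eqref{Eq:S}. Clearly $E'\subseteq E$. Put
$X=x_0\cup x_1\cup y_0\cup y_1$. Then $E\cap X\subseteq E'$, and every
$\gamma_i\in E$ belongs to $X$. We prove by induction on $n$ that
$\xi_n\in E$ implies $\xi_n\in E'$. We may assume that $\xi_n\notin X$.
Then $n>0$, and $\xi_{n-1}$ and $\gamma_n$ belong to both $x_0\vee x_1$ and
$y_0\vee y_1$. So they belong to $E$, hence to $E'$, and $\xi_n\in E'$.
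\end{proof}

\begin{lemma}\label{L:Cycle}
If the relation $D$ of a finite lattice $A$ has a cycle of length $r$, then
$A\otimes L_r$ is not capped.
\end{lemma}

\begin{proof}
There are $r$-periodic sequences of join-irreducible elements $p_n$ and of
elements $d_n$ of $A$, for $n\in\mathbb Z$, such that
\[
 p_{n+1}\ne p_n,\qquad p_{n+1}\le p_n\vee d_n,\qquad
 p_{n+1}\nleqslant m_n:=(p_n)_*\vee d_n.
\]
It follows that $p_{n+1}\nleqslant p_n$. So both $m_n\wedge p_{n+1}$ and
$p_n\wedge p_{n+1}$ lie below $(p_{n+1})_*$, whence
\begin{equation}\label{Eq:Cycle}
 m_n\wedge p_{n+1}\le m_{n+1}\quad\text{and}\quad
 \bigwedge_{i<r}p_i\le m_n,\qquad\text{for all }n.
\end{equation}
Let $\vec a$ and $\vec b$ be the tuples of first and second components of
the $2r+1$ pairs
\begin{equation}\label{Eq:Gens}
 \seq{p_0,\set{\xi_0}},\qquad\seq{p_i,\set{\gamma_i}},\qquad
 \seq{d_i,\setm{\xi_{i+jr}}{j<\omega}}\qquad(i<r)
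\end{equation}
in $A\times L_r$. Put $H=\bigvee_j a_j\otimes b_j$ and
$\Sigma=\Sigma(\vec a,\vec b)$.

Suppose that $\seq{p_n,\set{\xi_n}}\in H$, as is the case for $n=0$. Since
$\seq{d_n,\set{\xi_n}}\in H$, we get $\seq{p_{n+1},\set{\xi_n}}\in H$.
Since $\seq{p_{n+1},\set{\gamma_{n+1}}}\in H$, we then get
$\seq{p_{n+1},\set{\xi_{n+1}}}\in H$. By induction,
\begin{equation}\label{Eq:InH}
 \seq{p_{n+1},\set{\xi_n}}\in H,\qquad\text{for all }n<\omega.
\end{equation}

\begin{claim}
Every $\seq{u,U}\in\Sigma$ has the following properties:
\begin{enumerate}
\item[(a)] $\gamma_i\in U$ implies $u\le p_i$, for all $i$.
\item[(b)] $\xi_n\in U$ implies $u\le m_n$, for all sufficiently large $n$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim]
The pairs \eqref{Eq:Gens} have both properties. Suppose that $\seq{u,U}$
and $\seq{v,V}$ have them, with (b) valid for $n\ge n_0$. Then
$\seq{u\vee v,U\cap V}$ has both properties, and $\seq{u\wedge v,U\vee V}$
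satisfies (a). It remains to check (b) for the latter pair.

Let $n\ge n_0+r$ and $\xi_n\in U\vee V$. There is $k\le n$ such that
$U\cup V$ contains $\xi_k$ and all $\gamma_j$ with $k<j\le n$. By (a),
$u\wedge v\le p_j$ for all these $j$. If $n-k\ge r$, then
$u\wedge v\le\bigwedge_{i<r}p_i\le m_n$. Otherwise $k\ge n_0$, so
$u\wedge v\le m_k$. Applying the first inequality of \eqref{Eq:Cycle}
$n-k$ times, we again obtain $u\wedge v\le m_n$.
\end{proof}

Suppose that $\Sigma$ has a finite cofinal subset $\Sigma_0$. Choose $n$ so
large that the implication in (b) holds for every member of $\Sigma_0$. By
\eqref{Eq:InH} and Lemma~\ref{L:Fraser}, the pair
$\seq{p_{n+1},\set{\xi_n}}$ lies below some $\seq{u,U}\in\Sigma_0$. Then
$p_{n+1}\le u\le m_n$, a contradiction. So $H$ is not capped.
\end{proof}

\begin{theorem}\label{T:Cycles}
Every locally finite, weakly $\VS$-amenable lattice is amenable.
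\end{theorem}

\begin{proof}
Such a lattice is $\VS$-amenable by Theorem~\ref{T:Main}, and so are its
finite sublattices. They satisfy \TJ, by Lemmas \ref{L:InS}
and~\ref{L:Cycle}. Now apply Theorem~\ref{T:Known}(iii).
\end{proof}

Together with Corollary~\ref{C:LocFin}, this gives the following.

\begin{corollary}
Let $A$ be a lattice with zero, and let $\V$ be the variety generated by
$\VS$ and $A^\dd$. If $A$ is weakly $\V$-amenable, then $A$ is amenable.
\end{corollary}

\section{Test lattices}\label{S:Test}

\begin{theorem}\label{T:Test}
A countable lattice $L$ with zero is a test lattice if and only if it has a
sublattice isomorphic to $\FL(3)$.
\end{theorem}

\begin{proof}
If $\FL(3)$ embeds into $L$, then so does every $\FL(n+1)$, and $L$ is a
test lattice by Corollary~\ref{C:OneMore}. If $L$ omits $\FL(3)$, let $A$
be given by Theorem~\ref{T:Countable}. Then $A\otimes L$ is a lattice,
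while $A$ is not amenable, by Lemma~\ref{L:Diagonal}.
\end{proof}

The criterion fails for larger lattices.

\begin{example}\label{Ex:Large}
There is a test lattice of cardinality at most $2^{\aleph_0}$ that omits
$\FL(3)$.
\end{example}

\begin{proof}
Let $M$ be a finitely generated lattice that omits $\FL(3)$. Write $\dn w$
for the principal ideal generated by $w\in M$. Let $M^+$ be the set of all
pairs $\seq{w,X}$, where $X$ is a hereditary subset of $M$ and $w\in X$,
ordered componentwise. This is a lattice with zero. Its meets are
componentwise, and
\[
 \seq{v,X}\vee\seq{w,Y}=\seq{v\vee w,\,X\cup Y\cup\dn(v\vee w)}.
\]
The first projection $M^+\to M$ is a homomorphism. In each of its fibers
the operations are union and intersection, so the fibers are distributive.
If $\FL(3)$ embedded into $M^+$, then by Lemma~\ref{L:Collapse} it would
embed into a fiber. Hence $M^+$ omits $\FL(3)$.

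Identify $M$ with a sublattice of $M^+$ by $w\mapsto\seq{w,\dn w}$, and put
$t=\seq{0,M}$. Then $w\wedge t=\seq{0,\dn w}$ lies in the fiber over $0$.
Suppose that $w\wedge t\le R(w_j\wedge t\mid j<k)$. Then $w$ belongs to the
set $R(\dn w_j\mid j<k)$, computed with unions and intersections. This
means that $R(\chi_S)=1$ for $S=\setm{j<k}{w\le w_j}$, so
$w\le R^\flat(w_j\mid j<k)$ by \eqref{Eq:Flat}. Thus $t$ flattens $M$.

Let $L$ be a well-ordered ordinal sum of the lattices $M^+$, with one $M$
from each isomorphism class of finitely generated lattices that omit
$\FL(3)$. Then $L$ has a zero, omits $\FL(3)$, and has at most
$2^{\aleph_0}$ elements.

Suppose that $A\otimes L$ is a lattice. By Lemma~\ref{L:FlatCap},
$A\otimes B$ is capped for every lattice $B$ with zero that omits $\FL(3)$.
In particular, $A$ is $\VS$-amenable, and $A\otimes M_3$ is capped, where
$M_3$ is the five-element modular nondistributive lattice. Since
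$\FL(3)\otimes M_3$ is not a lattice \cite{GrWe3}, the lattice $A$ omits
$\FL(3)$. So does the dual of every finitely generated sublattice of $A$,
as $\FL(3)$ is self-dual. By Lemma~\ref{L:Diagonal}, $A$ is locally finite.
By Theorem~\ref{T:Cycles}, it is amenable.
\end{proof}

\section{Open problems}\label{S:Problems}

\begin{problem}
For which varieties $\V$ is every finite $\V$-amenable lattice amenable?
\end{problem}

By Theorem~\ref{T:Cycles}, all varieties containing $\VS$ have this
property. The variety of modular lattices does not, because $M_3\otimes L$
is capped for every modular $L$ with zero, see \cite[Section~4]{Wehr}.

\begin{problem}
Is there an infinite, finitely presented lattice that is $\V$-amenable for
every proper variety $\V$?
\end{problem}

The construction behind Theorem~\ref{T:Proper} meets infinitely many
requirements in succession, and it does not provide a finite presentation.

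\end{document}
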